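\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\ldiv}{ldiv}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Walls and divergence spectra]{Walls and divergence spectra of right-angled Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tran found infinitely many right-angled Coxeter groups with exponential divergence and pairwise different divergence spectra. We give an elementary proof of his theorem which makes no use of relative hyperbolicity, disk diagrams, or earlier computations of divergence. One inequality about paths between walls yields both the polynomial and the exponential lower bounds. Separately, we give short proofs of his two general theorems on divergence spectra of relatively hyperbolic groups.
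\end{abstract}

\maketitle

\section{Introduction}

Gersten's divergence \cite{Ger} measures the cost of walking around a large ball in a group. It is exponential for all finitely presented one-ended groups that are hyperbolic relative to proper subgroups \cite{Sis12}, so it cannot tell such groups apart. In \cite{Tran}, following a suggestion of Charney, Tran studied an invariant that sometimes can. The lower divergence of a bi-infinite geodesic is the least length of a detour around a ball of radius $r$ centered on it, and the divergence spectrum of a group collects the lower divergence functions of all its Morse geodesics.

For $d\geq 1$, let $\Omega_d$ be the graph on the vertices $a_0,\dots,a_d,b_0,\dots,b_d,c_1,c_2$ with edges
\[
a_ia_0,\quad a_ib_0,\quad b_ia_{i-1},\quad b_ib_{i-1}\quad(1\leq i\leq d),\qquad b_1c_1,\quad c_1c_2,\quad c_2a_d
\]
(see Figure~\ref{fig}), and let $G_{\Omega_d}$ be its right-angled Coxeter group. Our main purpose is a simple proof of the following result.

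\begin{thm}[{\cite[Theorem 1.3]{Tran}}]\label{main}
The groups $G_{\Omega_d}$, $d\geq 1$, have pairwise different divergence spectra. Hence no two of them are quasi-isometric.
\end{thm}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.85,every node/.style={inner sep=1.5pt}]
\node (a0) at (1,2.2) {$a_0$};
\node (b0) at (1,-0.2) {$b_0$};
\node (b1) at (-0.2,1) {$b_1$};
\node (a1) at (2.2,1) {$a_1$};
\node (a2) at (4,1) {$a_2$};
\node (a3) at (5.8,1) {$a_3$};
\node (a4) at (8,1) {$a_4$};
\node (b2) at (1,-1.5) {$b_2$};
\node (b3) at (3,-1.5) {$b_3$};
\node (b4) at (4.8,-1.5) {$b_4$};
\node (c1) at (-0.2,3) {$c_1$};
\node (c2) at (8,3) {$c_2$};
\foreach \x in {b1,a1,a2,a3,a4} {\draw (a0)--(\x); \draw (b0)--(\x);}
\draw (b1)--(b2) (b2)--(b3) (b3)--(b4) (b2)--(a1) (b3)--(a2) (b4)--(a3);
\draw (b1)--(c1) (c1)--(c2) (c2)--(a4);
\end{tikzpicture}
\caption{The graph $\Omega_4$.}\label{fig}
\end{figure}

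The proof in \cite{Tran} starts from Caprace's criterion \cite{Cap}, by which $G_{\Omega_d}$ is hyperbolic relative to the subgroup generated by the $a_i$ and $b_i$. It takes the divergence of this subgroup from Dani--Thomas \cite{DT}, and a Morse geodesic with lower divergence $r^d$ from \cite{Tran16}. Two theorems on relatively hyperbolic groups then carry this information to $G_{\Omega_d}$. Tran also points out a shorter route to the last assertion of Theorem~\ref{main}, through the rigidity theorem of Behrstock--Dru\c{t}u--Mosher \cite{BDM}. That route still needs \cite{Cap} and \cite{DT}, and it does not compare the spectra.

Our proof needs none of these results. Here is the idea. For a generator $s$, let $F_s(n)$ be the least cost of traveling, outside the ball of radius $n$, between the walls of two neighbors of $s$. A path that reaches the wall of $s$ far from the identity typically has to cross a long chain of walls transverse to it, and pays $F_s$ at each step. This bounds the functions $F_s$ from below in terms of one another. Along $b_d,b_{d-1},\dots,b_2$ the recursion terminates, and it gives a polynomial. On $c_1,c_2$ it closes up:
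\[
F_{c_1}(n+3)\geq 2F_{c_2}(n),\qquad F_{c_2}(n+3)\geq 2F_{c_1}(n).
\]
So a geodesic in which the letters $c_1,c_2$ occur with bounded gaps has at least exponential lower divergence. Every other geodesic has detours of length $O(r^d)$.

We remark that the polynomial estimates adapt known ideas. Inductive lower bounds for divergence go back to Macura \cite{Mac}, and Dani--Thomas \cite{DT} obtain them by cutting a path at successive walls. Closest to our argument is the work of Levcovitz \cite{Lev}. Our functions are versions of his hyperplane divergence, and the recursion through links is the one behind his rank $n$ pairs. Our upper bound is a form of the thickness argument of \cite{BD,DT}. What we add is that one short lemma, Lemma~\ref{key}, also gives the exponential bound and applies it to arbitrary geodesics. This is what makes relative hyperbolicity unnecessary.

The two general theorems mentioned above are of independent interest, so we give short proofs of them as well. They play no part in our proof of Theorem~\ref{main}. The first describes a gap in the spectrum.

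\begin{thm}[{\cite[Theorem 1.1]{Tran}}]\label{gap}
Let $(G,\PP)$ be relatively hyperbolic with a finite generating set $S$. Assume that each $P\in\PP$ is generated by $S\cap P$, and that the resulting Cayley graph $X_P$ is one-ended and has the geodesic extension property. Put $f=\max_{P\in\PP}\Div_{X_P}$. Then every function in the divergence spectrum of $G$ is dominated by $f$ or is at least exponential.
\end{thm}

The second compares the spectra of $G$ and of a peripheral subgroup.

\begin{thm}[{\cite[Theorem 1.2]{Tran}}]\label{incl}
Let $(G,\PP)$ be finitely generated and relatively hyperbolic, and let $P\in\PP$. Every subexponential function in the divergence spectrum of $P$ belongs to the divergence spectrum of $G$.
\end{thm}

Section~\ref{prelim} fixes notation and recalls walls. In Section~\ref{spectrum}, we define the divergence spectrum and prove that it is a quasi-isometry invariant of groups. Section~\ref{racg} contains the proof of Theorem~\ref{main}, and Section~\ref{relhyp} the proofs of Theorems~\ref{gap} and~\ref{incl}. We do not treat the results of \cite{Tran} on Morse boundaries.

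\section{Preliminaries}\label{prelim}

In this section, we collect our conventions and one lemma about walls. All spaces are Cayley graphs for finite generating sets, with edges of length one and metric $\dist$. We write $B(x,r)$ for the open ball and $\abs{\gamma}$ for the length of a path. A \emph{line} is a bi-infinite geodesic, parametrized so that integers go to vertices. Maps between graphs are defined on vertices, so quasi-isometric embeddings are Lipschitz.

\begin{defn}
For functions $f,g\colon[0,\infty)\to[0,\infty]$, we say that $g$ \emph{dominates} $f$, and write $f\preceq g$, if there are $A,B,C>0$ with $f(r)\leq Ag(Br)+Cr$ for all large $r$. We write $f\sim g$ if $f\preceq g\preceq f$. The function $f$ is \emph{at least exponential} if $2^r\preceq f$. It is \emph{subexponential} if, for each $a>1$, eventually $f(r)<a^r$.
\end{defn}

\begin{defn}
A quasi-geodesic $q$ is \emph{Morse} if every quasi-geodesic segment with endpoints on $q$ stays within a distance of $q$ that depends only on its quasi-geodesic constants.
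\end{defn}

The Morse property is preserved by quasi-isometries and passes to quasi-geodesics at finite Hausdorff distance (see \cite[Lemma 2.5]{CS}).

\begin{rem}\label{monotone}
Let $\tau\colon\ZZ\to\ZZ$ be a quasi-isometric embedding. When $j-i$ is large, $\abs{\tau(j)-\tau(i)}$ exceeds the Lipschitz constant of $\tau$, so moving $i$ or $j$ by one cannot change the sign of $\tau(j)-\tau(i)$. This sign is therefore the same for all pairs with $j-i$ large. In particular, $\tau$ is coarsely onto.
\end{rem}

\begin{defn}
The \emph{right-angled Coxeter group} of a finite simplicial graph is generated by the vertices, subject to the relations that each has order two and adjacent ones commute. Let $\lk(s)$ be the set of neighbors of $s$. In the Cayley graph, let $H_s$ be the set of midpoints of the edges $\{h,hs\}$ with $h\in\langle\lk(s)\rangle$. Its translates $gH_s$ are the \emph{walls of type $s$}.
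\end{defn}

We use only the basic facts about walls (see \cite{Davis} or \cite[Section 3]{DT}). Each edge meets exactly one wall. The complement of that wall has two components, its \emph{sides}, and each contains one end of the edge. An edge path is geodesic if and only if it crosses no wall twice.

Call an edge path \emph{rigid} if any two consecutive labels are distinct and non-adjacent.

\begin{lem}\label{nested}
Let $x_0,\dots,x_k$ be a rigid path with labels $u_1,\dots,u_k$. Let $K_i$ be the wall through its $i$th edge, with sides $K_i^-\ni x_{i-1}$ and $K_i^+\ni x_i$. Then
\[
K_j\cup K_j^+\subset K_i^+\quad\text{and}\quad K_i\cup K_i^-\subset K_j^-\qquad(i<j).
\]
In particular, rigid paths are geodesics.
\end{lem}

\begin{proof}
Each point of $K_i=x_iH_{u_i}$ is joined to $x_i$ without using the label $u_{i+1}$, so $K_i\subset K_{i+1}^-$. Hence the connected set $K_{i+1}\cup K_{i+1}^+$ misses $K_i$. It contains $x_{i+1}\in K_i^+$, so it lies in $K_i^+$. The first inclusion follows by induction, and the second by taking complements.
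\end{proof}

\begin{rem}\label{away}
For $k=2$ the lemma gives $K_1^-\cap K_2^+=\varnothing$. Thus, of two edges at a vertex with distinct non-adjacent labels, at least one leads away from the identity $e$.
\end{rem}

\section{The divergence spectrum}\label{spectrum}

In this section, we recall the lower divergence of Charney--Sultan \cite{CS} and the spectrum of \cite{Tran}, and we prove that the spectrum is invariant.

\begin{defn}
An \emph{$r$--detour} of a line $\alpha$, with \emph{center} $\alpha(t)$, is a path from $\alpha(t-r)$ to $\alpha(t+r)$ that avoids $B(\alpha(t),r)$. The \emph{lower divergence} $\ldiv_\alpha(r)$ is the infimum of the lengths of all $r$--detours, with any center; it is $\infty$ if there are none. The \emph{divergence spectrum} of a Cayley graph consists of all functions equivalent to $\ldiv_\alpha$ for some Morse line $\alpha$.
\end{defn}

\begin{rem}
If $r'\geq r+\abs{t-t'}$, then an $r'$--detour centered at $\alpha(t')$ extends along $\alpha$ to an $r$--detour centered at $\alpha(t)$, at an extra cost of $2(r'-r)$. So we may restrict to integer radii, vertex centers and edge paths without changing the equivalence class of $\ldiv_\alpha$, and we do so from now on. For the same reason, it is enough to estimate $\ldiv_\alpha$ along an arithmetic progression of radii. An $n$--detour is \emph{shortest} if its length is $\ldiv_\alpha(n)$.
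\end{rem}

\begin{thm}[\cite{Tran}]\label{invariance}
Quasi-isometric Cayley graphs have the same divergence spectrum. In particular, the divergence spectrum of a finitely generated group is well defined.
\end{thm}

\begin{proof}
Let $\Phi$ be a quasi-isometry and $\alpha$ a Morse line. By Lemma~\ref{straighten} below, $\Phi\circ\alpha$ is at finite Hausdorff distance from a Morse line $\beta$. Lemma~\ref{transfer}, applied to $\Phi$ and to a quasi-inverse, gives $\ldiv_\alpha\sim\ldiv_\beta$. The other inclusion is symmetric.
\end{proof}

\begin{lem}\label{straighten}
A Morse quasi-geodesic $q\colon\ZZ\to X$ is at finite Hausdorff distance from a line, which is then Morse.
\end{lem}

\begin{proof}
Geodesics from $q(-n)$ to $q(n)$ lie within a fixed distance $M$ of $q$. By connectedness, each contains a point within $M$ of both $q(\ZZ_{\leq0})$ and $q(\ZZ_{\geq0})$, hence within bounded distance of $q(0)$. As $X$ is locally finite, a subsequence converges to a line $\beta$ within $M$ of $q$. Choose $\tau(t)$ with $\dist(\beta(t),q(\tau(t)))\leq M$. By Remark~\ref{monotone}, $\tau$ is coarsely onto, so $q$ also stays within bounded distance of $\beta$.
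\end{proof}

\begin{lem}\label{transfer}
Let $\Phi\colon X\to X'$ be Lipschitz. Let $\alpha,\beta$ be lines such that $\Phi\circ\alpha$ is a quasi-geodesic at finite Hausdorff distance from $\beta$. Suppose there is $\epsilon>0$ such that, for all large $n$,
\begin{equation}\label{far}
\dist(\Phi(z),\Phi(p))\geq\epsilon n
\end{equation}
whenever $z$ is a vertex of a shortest $n$--detour of $\alpha$ with center $p$. Then $\ldiv_\beta\preceq\ldiv_\alpha$. Condition \eqref{far} is automatic if $\Phi$ is a quasi-isometric embedding.
\end{lem}

\begin{proof}
Choose $L$ and $\tau\colon\ZZ\to\ZZ$ so that $\Phi$ is $L$--Lipschitz and $\dist(\Phi(\alpha(t)),\beta(\tau(t)))\leq L$ for all $t$. Fix an integer $M\geq2/\epsilon$ and let $n$ be large. If $\ldiv_\alpha(Mn)$ is finite, take a shortest $Mn$--detour $\gamma$, with center $\alpha(t)$. Join the images of its consecutive vertices by geodesics, and join the two ends to $\beta(\tau(t\pm Mn))$. The new path has length at most $L\abs{\gamma}+2L$ and stays at distance at least $2n-2L\geq n$ from $\beta(\tau(t))$. Its ends lie within $O(n)$ of $\beta(\tau(t))$, and on opposite sides of it by Remark~\ref{monotone}. Extending it along $\beta$, we get $\ldiv_\beta(n)\leq L\ldiv_\alpha(Mn)+O(n)$.
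\end{proof}

\section{Divergence spectra of right-angled Coxeter groups}\label{racg}

In this section, we prove Theorem~\ref{main} in the following more precise form.

\begin{thm}\label{precise}
Let $d\geq1$, and let $\alpha$ be a line in the standard Cayley graph of $G_{\Omega_d}$.
\begin{enumerate}
\item If $\alpha$ has arbitrarily long segments without the labels $c_1,c_2$, then $\ldiv_\alpha\preceq r^d$.
\item Otherwise $\ldiv_\alpha$ is at least exponential.
\item If $d\geq2$, the line labeled $\cdots a_db_da_db_d\cdots$ is Morse, and its lower divergence is equivalent to $r^d$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $1\leq d'<d$. By (3), the spectrum of $G_{\Omega_d}$ contains $r^d$. By (1) and (2), the spectrum of $G_{\Omega_{d'}}$ does not. Now apply Theorem~\ref{invariance}.
\end{proof}

We start with the upper bound. Put $S_k=\{a_0,\dots,a_d,b_0,\dots,b_k\}$. Part (1) follows from the next lemma with $k=d$ and $\ell=2n$, after translating the middle of a segment of length $2n$ without $c_1,c_2$ to $e$.

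\begin{lem}
For $1\leq k\leq d$ there is a constant $C_k$ with the following property. Let $\ell\geq n\geq1$, and let $x,y$ be vertices outside $B(e,n)$ joined by a path of length at most $\ell$ with labels in $S_k$. Then $x$ and $y$ are joined outside $B(e,n)$ by a path of length at most $C_k\ell^k$.
\end{lem}

\begin{proof}
The set $S_1$ is the union of $U=\{a_0,b_0\}$ and $V=\{b_1,a_1,\dots,a_d\}$, and each letter of $U$ commutes with each letter of $V$. By Remark~\ref{away}, we can walk $n$ steps from $x$ with labels in $U$, always moving away from $e$, to a vertex $x'$. The $n$ walls we cross separate $e$ from $x'$. Their types are in $U$, so they separate $e$ from all of $x'\langle V\rangle$, and this coset misses $B(e,n)$. Likewise, walk $n$ steps outward from $y$ with labels in $V$, to a vertex $y'$ such that $y'\langle U\rangle$ misses $B(e,n)$. Now $x'$ is joined to $y'$ by a word in $S_1$ of length at most $\ell+2n$. Moving the letters of $V$ to the front gives a path with vertices in $x'\langle V\rangle\cup y'\langle U\rangle$. So $C_1=5$ works.

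Let $k\geq2$. The element $w=(a_{k-1}b_{k-1})^n$ has length $2n$ and commutes with $b_k$. Whenever an edge $\{g,gb_k\}$ of the given path meets $B(e,n)$, replace its letter $b_k$ by $wb_kw^{-1}$. Both $g$ and $gb_k$ are within $n$ of $e$, so the new edge $\{gw,gb_kw\}$ misses $B(e,n)$. We now have at most $\ell$ edges labeled $b_k$, all outside the ball. They cut the path into at most $\ell+1$ pieces, each with labels in $S_{k-1}$ and length at most $\ell+4n\leq5\ell$. Replacing each piece by induction gives total length at most $\ell+(\ell+1)C_{k-1}(5\ell)^{k-1}=O(\ell^k)$.
\end{proof}

We turn to the lower bounds. The graph $\Omega_d$ has no triangles, so two neighbors of a vertex are never adjacent.

\begin{defn}
For distinct non-adjacent generators $s,t$ and an integer $n\geq1$, let $f_{s,t}(n)$ be the infimum of the lengths of paths from $H_s$ to $H_t$ that avoid $B(e,n)$. Put
\[
F_s(n)=\min\{\,f_{u,v}(n)\mid u,v\in\lk(s),\ u\neq v\,\}.
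\]
\end{defn}

These functions are nondecreasing and at least $1$, and $f_{s,t}=f_{t,s}$.

\begin{lem}\label{chain}
In the setting of Lemma~\ref{nested}, let $i<j$. If a path $\gamma$ meets $K_i$ and $K_j$, and avoids $B(x_l,n)$ for $i\leq l<j$, then
\[
\abs{\gamma}\geq\sum_{l=i}^{j-1}f_{u_l,u_{l+1}}(n).
\]
\end{lem}

\begin{proof}
Take a subpath from $K_i$ to $K_j$. By Lemma~\ref{nested}, it meets $K_i,K_{i+1},\dots,K_j$, and its first visits to them occur in that order. The piece between the first visits to $K_l$ and $K_{l+1}$ joins $x_lH_{u_l}$ to $x_lH_{u_{l+1}}$ outside $B(x_l,n)$.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{key}
Let $m,n\geq1$, and let $\gamma$ be a path that meets $H_s$ and avoids $B(e,n+m+1)$. Assume one of the following.
\begin{enumerate}
\item[(a)] $\gamma$ meets $H_t$, where $t\neq s$ is not adjacent to $s$ and has at most one common neighbor with $s$.
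\item[(b)] The endpoints of $\gamma$ are vertices joined by a geodesic through $e$.
\end{enumerate}
Then $\abs{\gamma}\geq mF_s(n)$. In particular, for $s,t$ as in \textup{(a)},
\begin{equation}\label{rec}
f_{s,t}(n+m+1)\geq mF_s(n).
\end{equation}
\end{lem}

\begin{proof}
The path $\gamma$ contains the midpoint $p$ of an edge $\{h,hs\}$ with $h\in\langle\lk(s)\rangle$. Write $h=u_1\cdots u_k$ with $u_i\in\lk(s)$ and $k$ minimal. Then $k\geq n+m+1\geq m+2$. As there are no triangles, this word labels a rigid path from $e$ to $h$, for which we use the notation of Lemma~\ref{nested}. The vertex $h$ lies in $K_{m+2}^+$, and so does $p$, because $s\neq u_{m+2}$.

We claim that $\gamma$ meets $K_2^-$. In case (a), some $u_j$ with $j\in\{1,2\}$ is not adjacent to $t$, and $u_j\neq t$ since $t\notin\lk(s)$. Each point of $H_t$ is then joined to $e$ without using the label $u_j$, so $H_t\subset K_j^-\subset K_2^-$. In case (b), the geodesic passes through $e\in K_2^-$ and crosses $K_2$ at most once, so one of its endpoints lies in $K_2^-$.

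Thus $\gamma$ meets both $K_2$ and $K_{m+2}$. It avoids $B(x_l,n)$ for $l\leq m+1$, so Lemma~\ref{chain} gives $\abs{\gamma}\geq mF_s(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{precise}(2)]
We have $\lk(c_1)=\{c_2,b_1\}$ and $\lk(c_2)=\{c_1,a_d\}$. The only common neighbor of the first pair is $c_1$, and that of the second is $c_2$. So \eqref{rec} with $m=2$ reads
\[
F_{c_1}(n+3)\geq2F_{c_2}(n),\qquad F_{c_2}(n+3)\geq2F_{c_1}(n).
\]
Hence $F_{c_i}(3k+1)\geq2^k$ for $i=1,2$ and all $k\geq0$.

Suppose every segment of $\alpha$ of length $D$ has a label $c_1$ or $c_2$. Let $\gamma$ be a $(3k+3+D)$--detour with center $\alpha(t)$. After a translation, $\alpha([t,t+D])$ contains an edge $\{e,c_i\}$. Then $\gamma$ avoids $B(e,3k+3)$, and it meets $H_{c_i}$ because this wall separates its endpoints. Case (b) of Lemma~\ref{key}, with $m=1$, gives $\abs{\gamma}\geq F_{c_i}(3k+1)\geq2^k$.
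\end{proof}

\begin{proof}[Proof of Theorem~\ref{precise}(3)]
For $3\leq j\leq d$, the neighbors of $b_j$ are $a_{j-1}$, $b_{j-1}$ and $b_{j+1}$. Their links are
\[
\{a_0,b_0,b_j\},\qquad\{a_{j-2},b_{j-2},b_j\},\qquad\{a_j,b_j,b_{j+2}\},
\]
where vertices of index greater than $d$ are omitted. So any two neighbors of $b_j$ have $b_j$ as their only common neighbor, and one of the two is $b_{j-1}$ or $b_{j+1}$. Put $E_j=\min\{F_{b_j},\dots,F_{b_d}\}$. Then \eqref{rec} with $m=n$ gives
\[
E_j(3n)\geq nE_{j-1}(n)\qquad(3\leq j\leq d).
\]
The non-adjacent vertices $b_d,a_d$ have no common neighbor, so also $f_{b_d,a_d}(3n)\geq nE_d(n)$. Starting from $E_2\geq1$, we obtain
\begin{equation}\label{poly}
f_{b_d,a_d}(3^{d-1}n)\geq n^{d-1}.
\end{equation}

The path $\alpha$ labeled $\cdots a_db_da_db_d\cdots$ is rigid, hence a line. A $2n$--detour meets the walls of the $n+1$ edges of $\alpha$ that follow its center. So Lemma~\ref{chain} gives $\ldiv_\alpha(2n)\geq nf_{b_d,a_d}(n)$. By \eqref{poly} and part (1), $\ldiv_\alpha\sim r^d$.

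The Morse property follows by the usual excursion argument. Take a quasi-geodesic with endpoints on $\alpha$. Joining its values at integer times, we replace it by a uniformly close edge path $\sigma$, with endpoints on $\alpha$, in which every subpath from $x$ to $y$ has length at most $L\dist(x,y)+L$. Here $L$ depends only on the quasi-geodesic constants. By \eqref{poly}, we can fix $n$ with $f_{b_d,a_d}(n)\geq L+1$.

A vertex of $\sigma$ farther than $n$ from $\alpha$ lies on a subpath $\gamma$ that stays at distance at least $n$ from $\alpha$ and whose endpoints $x,y$ are at distance exactly $n$ from vertices $x',y'$ of $\alpha$. At least $\dist(x,y)-2n$ walls separate $x'$ from $y'$, and all but at most $2n$ of them separate $x$ from $y$. By Lemma~\ref{chain},
\[
(L+1)\bigl(\dist(x,y)-4n-1\bigr)\leq\abs{\gamma}\leq L\dist(x,y)+L.
\]
This bounds $\dist(x,y)$, and hence $\abs{\gamma}$, in terms of $L$ and $n$. So $\sigma$ stays uniformly close to $\alpha$.
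\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{rem}
Part (2), applied to the line labeled $\cdots c_1a_dc_1a_d\cdots$, also shows that $G_{\Omega_d}$ has at least exponential divergence in Gersten's sense. The group is one-ended, since no vertex or edge separates $\Omega_d$ \cite[Theorem 8.7.2]{Davis}, and finitely presented one-ended groups have at most exponential divergence \cite{Sis12}. So all these groups have the same divergence.
\end{rem}

\section{Divergence spectra of relatively hyperbolic groups}\label{relhyp}

In this section, we prove Theorems~\ref{gap} and~\ref{incl}. The dichotomy in the first proof is Tran's, but we reach it without deep and transition points. In the second proof, a closest point projection replaces his surgery on paths.

\begin{defn}
Let $Y$ be a one-ended Cayley graph with the \emph{geodesic extension property}, meaning that each geodesic segment lies on a line. Prolonging radii to rays shows that any two points at distance $r$ from $e$ can be joined outside $B(e,r)$. The \emph{divergence} $\Div_Y(r)$ is the supremum, over such pairs, of the least length needed.
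\end{defn}

Prolonging radii also gives $\Div_Y(r)\leq\Div_Y(r')+2(r'-r)$ for $r'\geq r$, so integer radii suffice here too.

Let $(G,\PP)$ be finitely generated and relatively hyperbolic, with $\PP$ finite. Peripheral subgroups are finitely generated \cite{Osin}, so we can fix a finite generating set $S$ such that $S\cap P$ generates $P$ for each $P\in\PP$. Let $X$ and $X_P\subset X$ be the Cayley graphs of $G$ and $P$. A \emph{relative geodesic} is a geodesic for the generating set $S\cup\bigcup_{P\in\PP}P$. Distances are still measured in $X$. We use the following standard facts, in which $A\geq1$ is a fixed integer.
\begin{enumerate}
\item[(R1)] In a triangle of relative geodesics, each vertex on one side is within $A$ of a vertex on another side \cite[Theorem 3.26]{Osin}.
\item[(R2)] Each vertex of a relative geodesic is within $A$ of any geodesic of $X$ with the same endpoints \cite[Lemma 8.8]{Hru}.
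\item[(R3)] A quasi-geodesic of $X$ with endpoints within $D$ of a coset $gP$ stays within a distance of $gP$ depending only on $D$ and the quasi-geodesic constants \cite[Lemma 4.15]{DS}. Consequently $P$ is undistorted, and we may assume that distances in $X_P$ are at most $A$ times those in $X$.
\item[(R4)] A closest point projection $\pi\colon G\to P$ is Lipschitz, and every relative geodesic from $z\in G$ to a point of $P$ has a vertex within $A$ of $\pi(z)$ \cite[Sections 1 and 2]{Sis13}.
\end{enumerate}

\begin{lem}[{cf.\ \cite[Lemma A.3]{DS}}]\label{log}
If $\gamma$ is an edge path in $X$ of length at most $2^k$, then each vertex of a relative geodesic joining its endpoints is within $Ak$ of $\gamma$.
\end{lem}

\begin{proof}
This is clear for $k=0$. In general, cut $\gamma$ into two paths of length at most $2^{k-1}$, and use (R1) and induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap}]
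Let $\alpha$ be a line whose lower divergence is not at least exponential. For arbitrarily large $k$ it has a $3Ak$--detour of length at most $2^k$, with center $\alpha(t)$, say. Join the endpoints by a relative geodesic. By Lemma~\ref{log}, each vertex of this geodesic is at distance at least $2Ak$ from $\alpha(t)$. By (R2), each vertex is therefore within $A$ of some $\alpha(i)$ with $\abs{i-t}\geq Ak$. So there are consecutive vertices within $A$ of $\alpha(i)$ and $\alpha(j)$, where $i\leq t-Ak$ and $j\geq t+Ak$. For $k\geq2$ they are not adjacent in $X$, so they lie in one peripheral coset. By (R3), there is a constant $D$ such that $\alpha$ has arbitrarily long segments each lying within $D$ of a peripheral coset.

Let $n\geq D$ and $R=2An$. Choose $t$ and $gP$ so that $\alpha(t)$ and $\alpha(t\pm(R+2n))$ are within $D$ of points $y$ and $y_\pm$ of $gP$. In the graph $gX_P$, the distances from $y$ to $y_\pm$ are at least $R$ and at most $O(n)$. So $y_-$ and $y_+$ are joined in $gX_P$, outside its ball of radius $R$ about $y$, by an edge path of length at most $f(R)+O(n)$. In $X$, this path stays at distance at least $2n$ from $y$, hence at least $n$ from $\alpha(t)$. Join its ends to $\alpha(t\pm(R+2n))$ and extend along $\alpha$. We get $\ldiv_\alpha(n)\leq f(2An)+O(n)$.
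\end{proof}

\begin{proof}[Proof of Theorem~\ref{incl}]
Let $\beta$ be a Morse line of $X_P$ with subexponential lower divergence. By (R3), a quasi-geodesic of $X$ with endpoints on $\beta$ is uniformly close to its image under $\pi$, which is a quasi-geodesic of $X_P$ with uniform constants. So $\beta$ is a Morse quasi-geodesic of $X$. By Lemma~\ref{straighten}, it is within Hausdorff distance $D<\infty$ of a Morse line $\alpha$ of $X$. Lemma~\ref{transfer}, applied to the inclusion, gives $\ldiv_\alpha\preceq\ldiv_\beta$. In particular, $\ldiv_\alpha$ is subexponential.

For the converse we apply Lemma~\ref{transfer} to $\pi\colon X\to X_P$. This map is Lipschitz and moves the vertices of $\alpha$ by at most $D$, so only \eqref{far} needs checking. Let $z$ be a vertex of a shortest $n$--detour $\gamma$ of $\alpha$, with center $p$. Follow $\gamma$ from $z$ to an endpoint, then take at most $D$ steps to $P$. By (R4) and Lemma~\ref{log} for this path,
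\[
\dist(\pi(z),\gamma)\leq A+A\bigl\lceil\log_2(\abs{\gamma}+D)\bigr\rceil+D=o(n).
\]
Since $\gamma$ avoids $B(p,n)$ and $\dist(p,\pi(p))\leq D$, the distance from $\pi(z)$ to $\pi(p)$ is at least $n/2$ for large $n$, in $X$ and hence in $X_P$. Thus $\ldiv_\alpha\sim\ldiv_\beta$.
\end{proof}

\end{document}
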